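\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{Dyson's Ranks Modulo 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(a,M;n)$ count the partitions of $n$ whose rank is $a$ modulo $M$. We prove Subbarao's conjecture for these numbers: if $M$ is odd, then $N(a,M;n)$ takes both parities infinitely often in every arithmetic progression. More generally, we determine all linear congruences among the $N(a,M;An+B)$ modulo powers of $2$ for odd $M$, and modulo powers of $3$ for $M$ prime to $6$. Each is the reduction of a combination of Dyson's identities for the moduli $5$ and $7$ and those of Lewis and Santa-Gadea for the modulus $9$. For larger primes not dividing $M$, we extend to ranks Radu's theorem on the Ahlgren--Ono conjecture.
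\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Definitions}

Put $e(z):=e^{2\pi iz}$, $\zeta_m:=e(1/m)$ and $q:=e(\tau)$, where $y:=\operatorname{Im}\tau>0$. We write
\begin{gather*}
(x;q)_\infty:=\prod_{i\ge0}(1-xq^i),\qquad J_m:=(q^m;q^m)_\infty,\qquad \eta:=q^{1/24}J_1,\\
J_{a,m}:=(q^a;q^m)_\infty(q^{m-a};q^m)_\infty J_m,\qquad
g(x,q):=\frac1{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{3n(n+1)/2}}{1-xq^n}.
\end{gather*}
The distance from $\beta$ to the nearest integer is $\|\beta\|$. For $f=\sum a(n)q^{n-1/24}$, define
\begin{equation}\label{eq:section}
f|_{A,B}:=\sum_{n\equiv B\ (A)}a(n)q^{n-1/24}
=\frac1A\sum_{b=0}^{A-1}e\Big(-\frac bA\Big(B-\frac1{24}\Big)\Big)f\Big(\tau+\frac bA\Big).
\end{equation}

Throughout, $\ell$ is a prime and $\cO:=\Z_{(\ell)}$. An algebraic number is \emph{$\ell$-divisible} if it has positive valuation at every prime above $\ell$. A progression $An+B$, with $0\le B<A$, is \emph{$\ell$-admissible} if it has a member $n_0$ for which $1-24n_0$ is the square of an $\ell$-adic unit. Every progression is $2$-admissible and $3$-admissible. For $\ell\ge5$ the condition says that $\ell\nmid A$ or $\big(\frac{1-24B}{\ell}\big)=1$.

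\section{Introduction}

The partition function $p(n)$ satisfies many congruences modulo primes $\ell\ge5$, beginning with those of Ramanujan. The primes $2$ and $3$ behave differently. Subbarao \cite{Su} conjectured that $p(n)$ takes both parities infinitely often in every arithmetic progression. Ono \cite{On} settled the even case. Radu \cite{Ra1} completed the proof, and showed that there are no congruences modulo $3$ either. In this paper we take up the corresponding problem for Dyson's ranks. Here linear congruences do exist, because exact identities exist, and the problem is to decide whether there are any others.

\subsection{The classical identities}
The rank of a partition is its largest part less its number of parts, and the empty partition has rank $0$. Let $N(a,M;n)$ be the number of partitions of $n$ with rank congruent to $a$ modulo $M$. Conjugation gives $N(a,M;n)=N(-a,M;n)$. Abbreviating $N(a,m;n)$ to $N_a$, we have the following identities.
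\begin{equation}\label{eq:list}
\begin{array}{c|c|l}
m&n&\text{identities}\\ \hline
5&1\bmod5&N_1=N_2\\
5&2\bmod5&N_0=N_2\\
5&4\bmod5&N_0=N_1=N_2\\ \hline
7&0\bmod7&N_2=N_3\\
7&1\bmod7&N_1=N_2=N_3\\
7&2\bmod7&N_0=N_3\\
7&3\bmod7&N_0=N_2,\quad N_1=N_3\\
7&4\bmod7&N_0=N_1=N_3\\
7&5\bmod7&N_0=N_1=N_2=N_3\\
7&6\bmod7&N_0+N_1=N_2+N_3\\ \hline
9&0\bmod3&N_3=N_4\\
9&1\bmod3&N_1+N_2=N_3+N_4\\
9&2\bmod3&N_0=N_4
\end{array}
\end{equation}
Those with $m=5,7$ are Dyson's conjectures \cite{Dy}, proved by Atkin and Swinnerton-Dyer \cite{ASD}. Those with $m=9$ are due to Lewis \cite{Le} and Santa-Gadea \cite{SG}.

\subsection{Two special cases of the Main Theorem}
Our first result is Subbarao's conjecture for ranks, together with its analogue modulo $3$.

\begin{theorem}\label{thm:single}
Suppose that $\ell\nmid M$ and that $An+B$ is $\ell$-admissible. Then for every $a$ the sequence $N(a,M;An+B)$ is not eventually periodic modulo $\ell$. In particular:
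\begin{itemize}
\item[(1)] If $M$ is odd, then $N(a,M;n)$ takes both parities infinitely often in every arithmetic progression.
\item[(2)] If $3\nmid M$, then every arithmetic progression contains infinitely many $n$ with $3\nmid N(a,M;n)$.
\item[(3)] If $\ell\nmid6M$ and $N(a,M;An+B)\equiv0\pmod\ell$ for all $n$, then $\ell\mid A$ and $\big(\frac{1-24B}{\ell}\big)\ne1$.
\end{itemize}
\end{theorem}

Statement (1) fails for every even $M$, since conjugation shows that $N(M/2,M;n)$ is always even. Our second result compares two rank classes.

\begin{theorem}\label{thm:pair}
Let $M$ be odd and $0\le a<b<M/2$. If $N(a,M;An+B)$ and $N(b,M;An+B)$ have the same parity for all large $n$, then $M\in\{5,7,9\}$, and the two numbers are equal by an identity in \eqref{eq:list}.
\end{theorem}

\subsection{Congruences and modular forms}
Bringmann and Ono showed that congruences for ranks are plentiful away from $2$ and $3$.

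\begin{theorem}{\cite[Theorem 1.5]{BO}}
Let $M$ be odd, let $\ell\nmid6M$, and let $k\ge1$. There are infinitely many non-nested progressions $An+B$ such that $N(a,M;An+B)\equiv0\pmod{\ell^k}$ for all $a$ and $n$.
\end{theorem}

In the other direction, Radu proved Subbarao's conjecture and a conjecture of Ahlgren and Ono in the following form.

\begin{theorem}{\cite{Ra1,Ra2}}
There is no $\ell$-admissible progression on which $p(An+B)\equiv0\pmod\ell$ for all $n$.
\end{theorem}

This excludes a congruence modulo $2$ or $3$ which holds for all rank classes at once, but not one for an individual class or for a difference of classes. Ahlgren and Kim \cite{AK} extended Radu's method to a large family of weakly holomorphic forms modulo $2$ and $3$, and to the mock theta functions $f(q)$ and $\omega(q)$ modulo $3$. The function $f(q)$ generates $N(0,2;n)-N(1,2;n)$. For larger primes see Andersen \cite{An} and the recent classification of simple congruences in \cite{Cl}. For quantitative results on the parity of $p(n)$, see Wang \cite{Wa}.

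\subsection{Results}
The Main Theorem \ref{thm:main} treats every linear combination of rank counts of odd modulus. We follow Radu in using the $q$-expansion principle to carry a congruence to another cusp, and we follow Bringmann and Ono in removing the mock part with a quadratic non-residue. Two further matters arise. A rank generating function is a sum of pieces of weights $-1/2$ and $1/2$, and the poles of different pieces may cancel modulo $\ell$. We show that every such cancellation is accounted for by \eqref{eq:list}.

In Section \ref{sec:appell} we obtain modularity and growth estimates from an Appell--Lerch sum. In Section \ref{sec:main} we state the Main Theorem. In Section \ref{sec:small} we work out the moduli $5$, $7$ and $9$. In Section \ref{sec:proof} we prove the Main Theorem, and in Section \ref{sec:subbarao} we prove Theorems \ref{thm:single} and \ref{thm:pair}.

\section{The Rank as an Appell--Lerch Sum}\label{sec:appell}

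Let $R(x;q)$ be the sum of $x^{\operatorname{rank}\pi}q^{|\pi|}$ over all partitions $\pi$. It is classical \cite{ASD} that $R(x;q)=(1-x)(1+xg(x,q))$. Put $\cR(\beta;\tau):=q^{-1/24}R(e(\beta);q)$. Then
\begin{equation}\label{eq:filter}
\sum_{n\ge0}N(a,M;n)q^{n-1/24}=\frac1{M\eta}+\frac1M\sum_{j=1}^{M-1}\zeta_M^{-aj}\cR(j/M;\tau).
\end{equation}

Let $\chi(w)$ be $1$ for $w\equiv\pm1\pmod{12}$, $-1$ for $w\equiv\pm5\pmod{12}$, and $0$ otherwise. Let $E(z):=2\int_0^ze^{-\pi t^2}dt$. For real $\alpha,\beta$, not both integers, put $u=\alpha\tau+\beta$ and $x^s=e(su)$, and define $\widehat A$ by
\begin{multline}\label{eq:completion}
\frac{\widehat A(u;\tau)}{\eta(\tau)}=x^{3/2}q^{-1/24}g(x,q)\\
+\frac12\sum_{w\in\Z}\chi(w)\Big\{\sgn(w+2)-E\big((w+6\alpha)\sqrt{y/6}\big)\Big\}x^{-w/2}q^{-w^2/24}.
\end{multline}
This is Zwegers' completed level three Appell function $\widehat A_3(u,0;\tau)$, in which we have substituted the theta values $\vartheta(k\tau;3\tau)=-iq^{-k^2/6}\eta(\tau)$ for $k=1,2$.

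\begin{theorem}{\cite{Zw}}
For integers $m,n$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$,
\begin{align*}
\widehat A(u+n\tau+m;\tau)&=(-1)^{m+n}e(3nu)q^{3n^2/2}\widehat A(u;\tau),\\
\widehat A\Big(\frac u{c\tau+d};\gamma\tau\Big)&=(c\tau+d)\,e\Big(-\frac{3cu^2}{2(c\tau+d)}\Big)\widehat A(u;\tau).
\end{align*}
\end{theorem}

Set $W_{\alpha,\beta}(\tau):=q^{-3\alpha^2/2}\widehat A(\alpha\tau+\beta;\tau)$. By the theorem, $|W_{\alpha,\beta}|$ depends only on $\pm(\alpha,\beta)$ modulo $\Z^2$, and
\begin{equation}\label{eq:W}
W_{0,\beta}(\gamma\tau)=(c\tau+d)\,e(-3cd\beta^2/2)\,W_{c\beta,d\beta}(\tau).
\end{equation}
For $\beta\in\Q\setminus\Z$ put $\widehat\cR(\beta;\tau):=-2i\sin(\pi\beta)W_{0,\beta}(\tau)/\eta(\tau)$. Separating the term $w=-1$ in \eqref{eq:completion} gives
\begin{equation}\label{eq:Rhat}
\widehat\cR(\beta;\tau)=\cR(\beta;\tau)-i\sin(\pi\beta)\sum_w\chi(w)\big\{\sgn w-E(w\sqrt{y/6})\big\}e(-w\beta/2)q^{-w^2/24}.
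\end{equation}
Since $|\sgn z-E(z)|\le e^{-\pi z^2}$, the last sum is $O(y^{-1/2})$ as $y\to0$.

The exponents in the next lemma are those of Bringmann's asymptotic formulas \cite{Br}. Put
\[
\mathcal E(\lambda):=\exp\big(\pi\lambda^2/(12y)\big).
\]

\begin{lemma}\label{lem:growth}
Let $\beta\in\Q\setminus\Z$, and let $h/k$ be in lowest terms with $k\ge1$. As $y\to0$,
\begin{equation}\label{eq:upper}
\cR(\beta;h/k+iy)\ll y^{-1/2}\,\mathcal E\Big(\frac{\max(0,1-6\|k\beta\|)}k\Big).
\end{equation}
If $0<\beta<1/6$, then
\begin{equation}\label{eq:asymp}
\cR(\beta;iy)\sim2\sin(\pi\beta)\,y^{-1/2}\,\mathcal E(1-6\beta).
\end{equation}
\end{lemma}

\begin{proof}
First let $0\le\alpha\le1/2$ and $y\to\infty$, and multiply \eqref{eq:completion} by $q^{-3\alpha^2/2}$. The term containing $g$ is $O(|q|^{3\alpha(1-\alpha)/2-1/24})$. In the sum, the factor following the braces has absolute value $e^{\pi y(w+6\alpha)^2/12}$. The expression in braces has absolute value at most $e^{-\pi y(w+6\alpha)^2/6}$, except when $w=-1$ and $\alpha<1/6$. In that case it differs from $2$ by at most this amount. Hence, uniformly in $\operatorname{Re}\tau$,
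\begin{equation}\label{eq:cusp}
\frac{W_{\alpha,\beta}}\eta=
\begin{cases}
O(|q|^{-1/24})&\text{if }\alpha=0,\\
(1+o(1))\,e(\beta/2)\,q^{-(1-6\alpha)^2/24}&\text{if }0<\alpha<1/6,\\
O(1)&\text{if }1/6\le\alpha\le1/2.
\end{cases}
\end{equation}
Now write $h/k+iy=\gamma\tau'$, where $\gamma$ has first column $(h,k)$. Then $\operatorname{Im}\tau'=1/(k^2y)$ and $|k\tau'+d|=1/(ky)$, so \eqref{eq:W}, \eqref{eq:Rhat} and \eqref{eq:cusp} give \eqref{eq:upper}. For \eqref{eq:asymp}, use $W_{0,\beta}(iy)=(i/y)W_{\beta,0}(i/y)$ and $\eta(iy)=y^{-1/2}\eta(i/y)$.
\end{proof}

In the same way $1/\eta(h/k+iy)\ll\mathcal E(1/k)$ and $1/\eta(iy)\sim y^{1/2}\mathcal E(1)$. Thus
\begin{equation}\label{eq:eta}
(1/\eta)|_{A,B}(iy)\sim A^{-1}y^{1/2}\mathcal E(1).
\end{equation}

Call the pair $(A,B)$ \emph{sieved} if some prime $Q\ge5$, $Q\neq\ell$, divides $A$ and satisfies $\big(\frac{1-24B}Q\big)=-1$.

\begin{proposition}\label{prop:modular}
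Let $f^-$ be a multiple of $1/\eta$, and let $f^+$ be a linear combination of the $\cR(j/M;\tau)$, $0<j<M$. If $(A,B)$ is sieved, then $\eta\cdot(f^-|_{A,B})$ and $\eta\cdot(f^+|_{A,B})$ are weakly holomorphic modular forms of weights $0$ and $1$ on some $\Gamma(H)$. If $\ell\nmid AM$, we may take $H$ prime to $\ell$.
\end{proposition}

\begin{proof}
Put $H_0=M^2$ for odd $M$ and $H_0=2M^2$ for even $M$. Let $\beta=j/M$; for odd $M$ we may take $j$ even, since $\widehat\cR$ has period $1$ in $\beta$. For $\gamma\in\Gamma(H_0)$ the numbers $c\beta$, $(d-1)\beta$ and $c\beta^2$ are even integers. Therefore $W_{0,\beta}$ transforms with weight $1$ on $\Gamma(H_0)$.

Let $f$ be $f^+$ or $f^-$, and let $\widehat f$ be obtained by replacing each $\cR$ by $\widehat\cR$. Take $r=\ell^3$ if $\ell\nmid AM$, and $r=1$ otherwise. The extra terms in \eqref{eq:Rhat} have exponents $n-1/24$ with $1-24n$ a square, so none has $n\equiv B\pmod A$. It follows that $f|_{A,B}$ is a linear combination of the translates $\widehat f(\tau+z)$ with $z\in(r/A)\Z$.

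Put $H=24H_0A^2/\gcd(24,r)$ and let $\gamma\in\Gamma(H)$. Then $\gamma\tau+z=\gamma'(\tau+z)$, where
\[
\gamma'=\begin{pmatrix}a+cz&b+(d-a)z-cz^2\\c&d-cz\end{pmatrix}\equiv\gamma\pmod{24H_0}.
\]
For fixed $c>0$, the multiplier of $\eta$ is the product of a root of unity depending on the matrix modulo $24$ and a Jacobi symbol depending on $d$ modulo $8$ and modulo the primes dividing $c$. Every such prime divides $cz$, because $A^2\mid c$. So $\gamma$ and $\gamma'$ have the same multiplier. If $c=0$ then $\gamma'=\gamma$, and if $c<0$ we pass to inverses. Thus $\eta(\tau)/\eta(\tau+z)$ is invariant under $\Gamma(H)$, and $\eta(\tau)\widehat f(\tau+z)$ transforms with the stated weight. Finally, $f|_{A,B}$ is holomorphic, and it grows at most exponentially at each cusp by \eqref{eq:W} and \eqref{eq:cusp}.
\end{proof}

\section{The Main Theorem}\label{sec:main}

Let $M$ be odd. If $m\mid M$, then $N(a,m;n)$ is the sum of the $N(b,M;n)$ over the classes $b\equiv a\pmod m$. Using the symmetry in $b$, each identity in \eqref{eq:list} with $m\mid M$ takes the form
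\[
\sum_{0\le a<M/2}c_aN(a,M;n)=0.
\]
A \emph{classical relation} on $An+B$ is an integral linear combination of those vectors $(c_a)$ which come from identities whose progression contains $An+B$.

\begin{theorem}\label{thm:main}
Let $M$ be odd and $\ell\nmid M$. Assume either that $\ell\in\{2,3\}$, or that $An+B$ is $\ell$-admissible and no divisor $m\ge11$ of $M$ is congruent to $6$ modulo $\ell$. Let $k\ge1$ and $c_a\in\Z$. The following are equivalent.
\begin{itemize}
\item[(1)] The sequence $\sum_{0\le a<M/2}c_aN(a,M;An+B)$ is eventually periodic modulo $\ell^k$.
\item[(2)] This sequence is zero modulo $\ell^k$ for all $n\ge0$.
\item[(3)] The vector $(c_a)$ is congruent modulo $\ell^k$ to a classical relation on $An+B$.
\end{itemize}
\end{theorem}

For $\ell\in\{2,3\}$ the two conditions in the second alternative hold automatically. We make no claim when $\ell\mid M$, and for even $M$ we prove only Theorem \ref{thm:single}. We do not know whether the condition on the divisors of $M$ is needed for $\ell\ge5$.

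We sort the terms of \eqref{eq:filter} by the order of the root of unity. Let $\Lambda_M$ be the $\cO$-span of the series \eqref{eq:filter} with $0\le a<M/2$. These series have distinct leading exponents and leading coefficient $1$, so they form a basis. If $m\mid M$, then $\Lambda_m\subset\Lambda_M$.

For odd $m\ge3$ prime to $\ell$, put $\cO_m:=\cO[\zeta_m+\zeta_m^{-1}]$, and let $\sigma_j$ send $\zeta_m$ to $\zeta_m^j$. For $t\in\cO_m$ define
\[
\cR_m(t):=\sum_{\substack{0<j<m/2\\ \gcd(j,m)=1}}\sigma_j(t)\,\cR(j/m;\tau).
\]
Also put $\cO_1:=\cO$ and $\cR_1(t):=t/\eta$. Then $\cR_m(t)\in\Lambda_m$: for $m\ge3$ its coordinates are $\Tr(t)$ and the $\Tr(t(\zeta_m^a+\zeta_m^{-a}))$, with traces taken from the real cyclotomic field. By \eqref{eq:filter}, the element $f\in\Lambda_M$ with coordinates $c_a$ is
\begin{equation}\label{eq:decomp}
f=\sum_{m\mid M}\cR_m(t_m),\qquad t_1=\frac1M\sum_ac_a,\qquad t_m=\frac1M\sum_ac_a(\zeta_m^a+\zeta_m^{-a}).
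\end{equation}
Comparing ranks, we get $\Lambda_M=\bigoplus_{m\mid M}\cR_m(\cO_m)$. We call the $t_m$ the \emph{components} of $f$. Since $\ell$ is unramified in $\Q(\zeta_m)$, an element of $\cO_m$ is $\ell$-divisible exactly when it lies in $\ell\cO_m$.

\section{Formulas for the Moduli 5, 7 and 9}\label{sec:small}

For $m=5,7$ put $D(a,m):=\sum_n\big(N(a,m;n)-p(n)/m\big)q^n$. If $\ell\ne m$, the series $q^{-1/24}D(a,m)$ with $0<a<m/2$ form a basis of $\cR_m(\cO_m)$. We use the dissections of Atkin and Swinnerton-Dyer \cite{ASD} in the form recorded by Hickerson and Mortenson \cite{HM}. For $0\le\rho<m$, the terms of $D(a,m)$ with $n\equiv\rho\pmod m$ sum to
\begin{equation}\label{eq:dissect}
q^\rho\big(X\,G(q^m)+Y\,T(q^m)\big),
\end{equation}
where $G$, $T$ and the pairs $(X,mY)$ are given below. If there is no $G$, we list only $mY$.

\subsection{Case $m=5$}
The class $\rho=4$ contributes zero, and the others are
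\[
\begin{array}{c|c|c|c|c}
\rho&G&T&a=1&a=2\\ \hline
0&qg(q,q^5)&J_1J_5^3/J_{1,5}^3&(1,-1)&(0,-1)\\
1&&J_5^2/J_{1,5}&-1&-1\\
2&&J_5^2/J_{2,5}&3&-2\\
3&qg(q^2,q^5)&J_1J_5^3/J_{2,5}^3&(-1,-3)&(1,2)
\end{array}
\]

\subsection{Case $m=7$}
The class $\rho=5$ contributes zero, and the others are
\[
\begin{array}{c|c|c|c|c|c}
\rho&G&T&a=1&a=2&a=3\\ \hline
0&1+qg(q,q^7)&J_{3,7}^2/J_1&(-1,6)&(0,-1)&(0,-1)\\
1&&J_7^2/J_{1,7}&-1&-1&-1\\
2&q^2g(q^3,q^7)&J_{2,7}^2/J_1&(1,5)&(-1,-2)&(0,-2)\\
3&&J_7^2/J_{2,7}&-3&4&-3\\
4&&J_7^2/J_{3,7}&2&-5&2\\
6&qg(q^2,q^7)&J_{1,7}^2/J_1&(0,3)&(1,3)&(-1,-4)
\end{array}
\]

Where both occur, $G$ and $T$ grow at the same rate as $q\to1$. The point of the next lemma is that their leading constants are independent modulo $\ell$.

\begin{lemma}\label{lem:57}
Let $m\in\{5,7\}$, $m\mid A$, $\ell\nmid A$ and $t\in\cO_m$. Then one of the following holds.
\begin{itemize}
\item[(1)] Modulo $\ell\cR_m(\cO_m)$, the series $\cR_m(t)$ is a combination of the identities \eqref{eq:list} of modulus $m$ for the class of $B$.
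\item[(2)] As $y\to0$ we have $\cR_m(t)|_{A,B}(iy)\sim\omega y^{-1/2}\mathcal E(1/m)$, where $\omega$ is algebraic and not $\ell$-divisible.
\end{itemize}
\end{lemma}

\begin{proof}
By linearity, $q^{1/24}\cR_m(t)|_{m,B}$ has the form \eqref{eq:dissect} with coefficients in $\cO$. Let $\nu\in\{0,1,2\}$ be the number of functions in the row of $B$. In each row of the tables the $\nu\times\nu$ minors have greatest common divisor $1$. So the map taking $t$ to these coefficients is surjective modulo $\ell$, and its kernel has dimension $(m-1)/2-\nu$. This is exactly the number of identities in \eqref{eq:list} for that class, and they are independent modulo every prime. Hence (1) holds if the coefficients vanish modulo $\ell$.

Suppose that they do not. Put $s_a=2\sin(\pi a/m)$ and let $q=e^{-\varepsilon}$ with $\varepsilon\to0$. The theta transformation formulas give
\[
J_k\sim\sqrt{\frac{2\pi}{k\varepsilon}}\,e^{-\pi^2/(6k\varepsilon)},\qquad
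J_{a,m}\sim s_a\sqrt{\frac{2\pi}{m\varepsilon}}\,e^{-\pi^2/(2m\varepsilon)}.
\]
In the sum defining $g(q^a,q^m)$, the terms with $n\ge0$ and those with $n<0$ each alternate in sign and decrease in size. We may therefore take limits termwise, and
\[
\varepsilon J_m\,g(q^a,q^m)\longrightarrow\sum_{n\in\Z}\frac{(-1)^n}{mn+a}=\frac{2\pi}{ms_a}.
\]
With $\Phi=\sqrt{2\pi/(m\varepsilon)}\,e^{\pi^2/(6m\varepsilon)}$, it follows that
\[
g(q^a,q^m)\sim\frac{J_m^2}{J_{a,m}}\sim\frac\Phi{s_a},\qquad
\frac{J_1J_5^3}{J_{a,5}^3}\sim\frac{\sqrt5\,\Phi}{s_a^3}\ \ (m=5),\qquad
\frac{J_{a,7}^2}{J_1}\sim\frac{s_a^2\Phi}{\sqrt7}\ \ (m=7).
\]
Since $\prod_{0<a<m/2}s_a=\sqrt m$, the limits $\theta=\lim T/G$ are
\[
\begin{array}{c|ccccc}
(m,\rho)&(5,0)&(5,3)&(7,0)&(7,2)&(7,6)\\ \hline
\theta&2\cos\frac\pi5&2\cos\frac{2\pi}5&2\cos\frac{2\pi}7&2\cos\frac\pi7&2\cos\frac{3\pi}7
\end{array}
\]
In each case $\cO_m=\cO[\theta]$, so $1$ and $\theta$ are part of a basis. Put $Z=X+Y\theta$ if $\nu=2$, and $Z=Y$ if $\nu=1$. Then $Z\notin\ell\cO_m$. Taking $\varepsilon=2\pi my$, we obtain for the appropriate $a$
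\[
\cR_m(t)|_{m,B}(iy)\sim\frac Z{ms_a}\,y^{-1/2}\mathcal E(1/m).
\]

Now apply \eqref{eq:section} with modulus $A$. The translates by multiples of $1/m$ contribute $(m/A)\cR_m(t)|_{m,B}$. By \eqref{eq:upper}, all other translates are $O(y^{-1/2}\mathcal E(1/(2m)))$. So (2) holds with $\omega=Z/(As_a)$, because $s_a$ is an algebraic integer dividing $m$.
\end{proof}

\subsection{Case $m=9$}
Let $\ell\ne3$ and $\theta=\zeta_9^4+\zeta_9^{-4}$, so that $\cO_9=\cO[\theta]$. Each of the three identities of modulus $9$, read as left side minus right side, has $t_1=0$. By \eqref{eq:decomp} its other components are
\begin{equation}\label{eq:nine}
\begin{array}{c|ccc}
n\bmod3&0&1&2\\ \hline
9t_3&3&-3&3\\
9t_9&-1-\theta&1-2\theta&2-\theta
\end{array}
\end{equation}
Thus $t_3$ is always a unit and $t_9\notin\ell\cO_9$. The values of $t_9$ for the classes $0$ and $2$ are independent modulo $\ell$.

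\section{Proof of the Main Theorem}\label{sec:proof}

We need two results from the literature. The first is the $q$-expansion principle used in \cite{Ra1}. It extends from holomorphic to weakly holomorphic forms on multiplying by a power of $\Delta=\eta^{24}$.

\begin{theorem}{\cite[VII, 3.12]{DR}}\label{thm:DR}
Let $\ell\nmid H$, and let $G$ be a weakly holomorphic modular form of integral weight $k$ on $\Gamma(\ell^jH)$ whose Fourier coefficients lie in $\cO[\zeta_{\ell^jH}]$. If $\gamma\in\Gamma_0(\ell^j)$, then the coefficients of $G|_k\gamma$ lie in the same ring.
\end{theorem}

\begin{theorem}{\cite{Vo}}\label{thm:Voloch}
Let $\mathcal K\subset\F_\ell((q))$ be the field generated by the coefficients $a_4(q)$, $a_6(q)$ of the Tate curve. Then $q$ is transcendental over $\mathcal K$.
\end{theorem}

In the next two statements, $\ell\nmid M$ and $f=f^-+f^+$, where $f^\pm$ are as in Proposition \ref{prop:modular} and have coefficients in $\cO$.

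\begin{lemma}\label{lem:periodic}
If $(A,B)$ is sieved and the coefficients of $f|_{A,B}$ are eventually periodic modulo $\ell$, then $f|_{A,B}\equiv0\pmod\ell$.
\end{lemma}

\begin{proof}
Let $h\in\cO((q))$ be a weakly holomorphic form of integral weight $k$ on a congruence subgroup. Then $h^{12}/\Delta^k$ and the $j$-function satisfy a polynomial relation with coprime integer coefficients. The reduction of $j$ is transcendental over $\F_\ell$, and the reductions of $j$ and $\Delta$ lie in $\mathcal K$. Hence the reduction of $h$ is algebraic over $\mathcal K$.

By Proposition \ref{prop:modular}, the same is true of $\eta\cdot(f|_{A,B})$. By hypothesis $f|_{A,B}\equiv q^{-1/24}\varphi(q)$ with $\varphi\in\F_\ell(q)$. Taking $24$th powers and dividing by $\Delta$, we see that $q^{-1}\varphi^{24}$ is algebraic over $\mathcal K$. If $\varphi\ne0$, this is a non-constant rational function of $q$, contrary to Theorem \ref{thm:Voloch}.
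\end{proof}

\begin{proposition}\label{prop:transfer}
Let $A=\ell^sA_0$ with $\ell\nmid A_0$. Suppose that $(A,B)$ is sieved, that $1-24B$ is the square of an $\ell$-adic unit, and that $f|_{A,B}\equiv0\pmod\ell$. Put $F^\pm=f^\pm|_{A_0,B}$. Suppose that for one choice of sign
\[
F^\pm(iy)\sim\omega\,y^{\mp1/2}\mathcal E(\lambda)\qquad(y\to0),
\]
where $\omega\ne0$ and $\lambda$ is a positive unit of $\cO$, while the other function is $O(\mathcal E(\lambda'))$ with $0\le\lambda'<\lambda$. Then $\omega$ is $\ell$-divisible.
\end{proposition}

\begin{proof}
Put $r=\ell^3$, $L=\ell^{s+3}$ and $\kappa=\ell^{s+6}$, and define
\[
G^\pm:=(F^\pm)^r\eta^\kappa=(\eta F^\pm)^r\eta^{\kappa-r}.
\]
The integer $\kappa-r$ is even and divisible by $\ell^3$, so $\eta^{\kappa-r}$ has integral weight and level prime to $\ell$. By Proposition \ref{prop:modular}, $G^\pm$ is weakly holomorphic of integral weight $k^\pm=(\kappa\pm r)/2$ on some $\Gamma(H)$ with $\ell\nmid H$.

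For a series $G$ in powers of $q^{1/H}$ and for $\xi\in\cO$, let $G[\xi]$ be the sum of the terms with exponent in $\xi+L\cO$. If $\xi_0\in\Z$ is congruent to $H\xi$ modulo $L$, then
\begin{equation}\label{eq:bracket}
G[\xi](\tau)=\frac1L\sum_{j=0}^{L-1}e(-j\xi_0/L)\,G(\tau+Hj/L).
\end{equation}
In particular $G^\pm[\xi]$ is a form on $\Gamma(L^2H)$. We take $\xi=r(B-1/24)$. Since $G^\pm\equiv F^\pm(r\tau)\eta(\kappa\tau)\pmod\ell$ and $\kappa/24\in L\cO$, we have
\[
G^+[\xi]+G^-[\xi]\equiv(f|_{A,B})(r\tau)\,\eta(\kappa\tau)\equiv0\pmod\ell.
\]
To equalise the weights, let $w=4$ for $\ell\le3$ and $w=\ell-1$ otherwise. The level one Eisenstein series $E_w$ is congruent to $1$ modulo $\ell$, and so
\begin{equation}\label{eq:weights}
G^+[\xi]^w\equiv E_w^{\,r}\,G^-[\xi]^w\pmod\ell.
\end{equation}
Both sides have weight $wk^+$.

Choose an integer $\delta$ prime to $\ell$ with $\delta^2\lambda^2\equiv1-24B\pmod L$. Then choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with
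\[
\gamma\equiv S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\pmod H,\qquad
\gamma\equiv\begin{pmatrix}\delta^{-1}&0\\0&\delta\end{pmatrix}\pmod{L^2}.
\]
For $z=Hj/L$ and $z'=\delta^2z$, the matrix
\[
\begin{pmatrix}1&z\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-z'\\0&1\end{pmatrix}
=\begin{pmatrix}a+cz&b+(d-a\delta^2)z-czz'\\c&d-cz'\end{pmatrix}
\]
is integral and congruent to $S$ modulo $H$. Therefore \eqref{eq:bracket} gives
\[
G^\pm[\xi]\,|\,\gamma=(G^\pm|S)[\xi/\delta^2]=(G^\pm|S)[x_0],\qquad x_0:=\frac{\kappa-r\lambda^2}{24}.
\]
Apply Theorem \ref{thm:DR} to $G^\pm[\xi]$, and to $\ell^{-1}$ times the difference of the two sides of \eqref{eq:weights}. We obtain
\begin{equation}\label{eq:moved}
(G^+|S)[x_0]^w\equiv(G^-|S)[x_0]^w\pmod{\ell\,\cO[\zeta_{L^2H}]}.
\end{equation}

For the distinguished sign, our hypothesis and $\eta(iy)\sim y^{-1/2}\mathcal E(1)^{-1}$ give
\[
(G^\pm|S)(i/y)=i^{-k^\pm}y^{k^\pm}G^\pm(iy)\sim i^{-k^\pm}\omega^re^{-2\pi x_0/y}.
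\]
So this series begins with $i^{-k^\pm}\omega^rq^{x_0}$. For the other sign, all exponents exceed $x_0$. Comparing coefficients of $q^{wx_0}$ in \eqref{eq:moved} shows that $\omega^{rw}\in\ell\,\cO[\zeta_{L^2H}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (2), and (2) implies (1). It suffices to deduce (3) from (1) for $k=1$, since we may then subtract a classical relation, divide by $\ell$ and repeat. Let $f\in\Lambda_M$ have coordinates $c_a$ and components $t_m$.

We first assume that $(A,B)$ is sieved, that $1-24B$ is the square of an $\ell$-adic unit, and that each of $3,5,7$ which divides $M$ also divides $A$. Write $A=\ell^sA_0$ with $\ell\nmid A_0$. By Lemma \ref{lem:periodic}, $f|_{A,B}\equiv0\pmod\ell$. We make three changes to $f$, each of which preserves this congruence.
\begin{itemize}
\item[(a)] If $3\mid M$, regard $f$ as an element of $\Lambda_{3M}$. Subtract a multiple of the identity of modulus $9$ for the class of $B$, so that $t_3$ becomes zero. This is possible by \eqref{eq:nine}.
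\item[(b)] For $m=5,7$ dividing $M$, if alternative (1) of Lemma \ref{lem:57} holds, subtract identities of modulus $m$ so that $t_m\in\ell\cO_m$.
\item[(c)] Replace by zero every component $t_m$ which lies in $\ell\cO_m$.
\end{itemize}

We claim that nothing remains. Put
\[
\lambda_1=1,\qquad\lambda_5=\frac15,\qquad\lambda_7=\frac17,\qquad\lambda_m=1-\frac6m\quad(m\ge9).
\]
These numbers are distinct. For each remaining component, $\lambda_m$ is a unit of $\cO$ by our hypotheses on $M$. Moreover
\begin{equation}\label{eq:lead}
\cR_m(t_m)|_{A_0,B}(iy)\sim\omega_m\,y^{\pm1/2}\mathcal E(\lambda_m),
\end{equation}
where $\omega_m$ is not $\ell$-divisible and the plus sign occurs only for $m=1$. For $m=1$ this is \eqref{eq:eta}, and for $m=5,7$ it is Lemma \ref{lem:57}.

For $m\ge9$, expand the left side of \eqref{eq:lead} by \eqref{eq:section} into terms $\cR(j/m;h/k+iy)$. The argument of $\mathcal E$ in \eqref{eq:upper} is at most $1/m$ if $m\mid k$, and at most $\lambda_m/2$ if $k\ge2$ and $m\nmid k$. It is at most $\max(0,1-12/m)$ if $k=1$ and $j\ge2$. All three bounds are less than $\lambda_m$. So the term $j=k=1$ dominates, and \eqref{eq:asymp} gives \eqref{eq:lead} with
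\[
\omega_m=\frac{2\sin(\pi/m)\,t_m}{A_0}.
\]
This is not $\ell$-divisible, since $2\sin(\pi/m)$ divides $m$ and $t_m\notin\ell\cO_m$.

If any component remains, take the one with the largest $\lambda_m$. Proposition \ref{prop:transfer}, with $f^-=\cR_1(t_1)$ and $f^+=f-f^-$, says that $\omega_m$ is $\ell$-divisible. This contradiction proves the claim.

The original $f$ is therefore congruent modulo $\ell$ to $I_5+I_7+I_9$, where $I_m$ is a combination of the identities of modulus $m$ for the class of $B$. By construction $I_5=0$ if $5\nmid M$, and $I_7=0$ if $7\nmid M$. If $9\nmid M$, then the original $t_9$ is zero, so $I_9\equiv0$ by \eqref{eq:nine}. This proves (3) under our extra assumptions.

Now let $An+B$ be any $\ell$-admissible progression. By the Chinese remainder theorem it has a subprogression satisfying the extra assumptions. We may moreover prescribe the class of this subprogression modulo each of $3,5,7$ which divides $M$ but not $A$. The reductions of $I_5$, $I_7$, $I_9$ are determined by the components of $f$, so they do not depend on this choice.

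If $5\mid M$ and $5\nmid A$, choose the class $0$ modulo $5$. It carries no identity, so $I_5\equiv0$. If $7\mid M$ and $7\nmid A$, choose in turn the classes $0$ and $2$ modulo $7$. Each carries one identity, and the two are independent modulo $\ell$, so $I_7\equiv0$. If $3\mid M$ and $3\nmid A$, the classes $0$ and $2$ modulo $3$ give $I_9\equiv0$ in the same way. Every identity that is left holds on all of $An+B$, and (3) follows.
\end{proof}

\section{On Subbarao's Conjecture for Ranks}\label{sec:subbarao}

For odd $M$ and $\ell\le3$, Theorem \ref{thm:single} is contained in the Main Theorem, because a classical relation has $t_1=0$. The following argument covers all cases.

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $f$ be the series \eqref{eq:filter}, and put $f^-=1/(M\eta)$ and $f^+=f-f^-$. Suppose that $N(a,M;An+B)$ is eventually periodic modulo $\ell$. Passing to a subprogression, we may assume that $(A,B)$ is sieved and that $1-24B$ is the square of an $\ell$-adic unit. Lemma \ref{lem:periodic} gives $f|_{A,B}\equiv0\pmod\ell$.

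In the notation of Proposition \ref{prop:transfer}, we have $F^-(iy)\sim(MA_0)^{-1}y^{1/2}\mathcal E(1)$ by \eqref{eq:eta}. By \eqref{eq:upper},
\[
F^+(iy)\ll y^{-1/2}\,\mathcal E\big(\max(1/2,\,1-6/M)\big).
\]
So $1/(MA_0)$ is $\ell$-divisible, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Take $\ell=2$. The component $t_M$ of $N(a,M;\cdot)-N(b,M;\cdot)$ is
\[
\frac{\zeta_M^a+\zeta_M^{-a}-\zeta_M^b-\zeta_M^{-b}}M=\frac{\zeta_M^{-a}(1-\zeta_M^{a+b})(1-\zeta_M^{a-b})}M.
\]
This is a unit at every prime above $2$, because $M\nmid a\pm b$. A classical relation has $t_M=0$ unless $M\in\{5,7,9\}$, so the Main Theorem forces $M$ to be one of these. It also shows that the difference lies, modulo $2$, in the span of a row of \eqref{eq:list} whose progression contains $An+B$. In each row, the only vectors of that span with exactly two non-zero coordinates are the two-term equalities displayed there.
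\end{proof}

\end{document}
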